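\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[A short proof of the nonexistence of Levi flat hypersurfaces]{A short
proof of the nonexistence of Levi flat hypersurfaces with positive normal
bundle in compact K\"ahler manifolds of dimension $\geqslant 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V40, 32F32, 32Q15, 32W05}
\keywords{Levi flat hypersurface, normal bundle, Green operator}

\begin{abstract}
Biard and Iordan proved Brunella's conjecture that a smooth compact Levi flat
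hypersurface in a compact K\"ahler manifold of dimension $\geqslant 3$ cannot
have a leafwise positive normal bundle. We give a short proof which needs
neither an existence theorem nor a boundary regularity theorem for $\db$ on the
complement of the hypersurface. It rests on an orthogonal projection, Stokes'
formula and the Green operator of the compact manifold.
\end{abstract}

\maketitle

\section{Introduction}

Must every leaf of a codimension one holomorphic foliation of $\mathbb{CP}_n$
accumulate on the singular set? Through the work of Camacho, Lins Neto and Sad
\cite{CLS} and of Cerveau \cite{Cerveau}, this question led to the problem of
ruling out compact Levi flat hypersurfaces in $\mathbb{CP}_n$. For
$n\geqslant 3$ this was achieved by Lins Neto \cite{LinsNeto} in the real
analytic case and by Siu \cite{Siu00} in the smooth case.

In \cite{Ohsawa07}, Ohsawa passed to compact K\"ahler manifolds $X$ of
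dimension $\geqslant3$, where he excluded real analytic Levi flat hypersurfaces
with Stein complement.

In \cite{Brunella}, Brunella showed that the normal bundle of a compact Levi
flat hypersurface $L$ in such an $X$ cannot be leafwise positive, provided that
the Levi foliation extends holomorphically near $L$. He writes the curvature by
means of a $(0,1)$-form, extends this form to a $\db$-closed form on $X$, and
obtains from Hodge theory a potential which violates the maximum principle on
the leaves. He conjectured that the result holds for every smooth $L$.
Semipositive normal bundles were then studied by Ohsawa \cite{Ohsawa13}.

In \cite{BI}, Biard and Iordan proved the conjecture. Their main task is the
construction of the $\db$-closed extension. It involves a complete K\"ahler
metric on $X\setminus L$, a closed range estimate, a vanishing theorem based on
unique continuation, the $\db$-Neumann operator, the duality method of
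\cite{HI}, and the boundary regularity theorem of \cite{Br04}. A more direct
construction appears in Brinkschulte's paper \cite[\S 6]{Br19}. It still
depends on the complete metric, closed range, unique continuation and
\cite{Br04}.

In this paper we prove the theorem of Biard and Iordan (Theorem \ref{main})
without any of these tools. We keep Brunella's outline, but we never construct
a $\db$-closed extension: since the curvature inequality is strict, an
\emph{almost} closed extension is enough. This has two consequences. First, we
only need a certain $(0,2)$-form, supported near $L$, to lie in the
\emph{closure} of the range of $\db$ for a weighted norm. Stokes' formula shows
that the obstruction vanishes near $L$, and what it does elsewhere is
irrelevant (Proposition \ref{approx}). Second, our extensions are smooth on $X$
and equal to the given form near $L$, so no question of regularity arises. The
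error they produce on $L$ is controlled by the Green operator of $X$, because
the weight dominates the singularity of its kernel (Proposition \ref{green}).

The individual techniques are known. Lemma \ref{formal} is the classical formal
extension of CR forms (see \cite{AH}). Proposition \ref{convex}\,(a) is a form
of the convexity result of \cite{Brunella}, \cite{Ohsawa13}, \cite{BI}, combined
with \cite{OS}; see also \cite{Adachi}. Formula \eqref{bochner} is an instance
of Siu's $\ddb$-Bochner--Kodaira identity \cite{Siu82}, and the use of a bounded
plurisubharmonic exhaustion in such estimates goes back to \cite{DF} and
\cite{BC}. Weights which blow up along the boundary are used in \cite{HI} and
\cite{BI}. We prove all that we need from these sources; only the textbook facts
recalled in \S 2 are quoted.

\section{Preliminaries}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. The
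Levi form of a function $u$ is denoted by
$\Lev u(V)=\ddb u(V,\overline V)=\sum u_{j\bar l}V_j\overline{V_l}$, for
$V\in T^{1,0}X$. The letter $C$ stands for positive constants.

A form $B$ of bidegree $(p,q)$, with $s=p+q\leqslant n$, is primitive if
$B\wedge\omega^{n-s+1}=0$; this is automatic when $p=0$. For primitive forms
$B,B'$ of bidegree $(p,q)$ we have the pointwise Hodge--Riemann relation
\cite[\S 1.2]{Huybrechts}
\begin{equation}\label{HR}
i^{p-q}(-1)^{s(s-1)/2}\,B\wedge\overline{B'}\wedge\omega^{n-s}
=(n-s)!\,\langle B,B'\rangle\,dV_\omega .
\end{equation}
The factor on the left equals $1$ in bidegree $(0,2)$, $i$ in bidegree $(1,2)$
and $-i$ in bidegree $(0,3)$.

We will also use the following standard facts; see \cite[Ch.~IV, V]{Wells} for
Hodge theory and \cite[Ch.~VI, \S\S 4, 5]{Stein} for part (ii).

\begin{theorem}\label{classical}
\textup{(i)} Let $H$ be the harmonic projection and $G$ the Green operator of
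the $\db$-Laplacian of $X$. Then $G$ is a pseudodifferential operator of order
$-2$, $\partial H=0$, and every smooth form $A$ satisfies
$A=HA+\db\,\db^{*}GA+\db^{*}G\,\db A$.

\textup{(ii)} A pseudodifferential operator of order $0$ \textup{(}with symbol
in $S^0_{1,0}$\textup{)} between vector bundles on $X$ is bounded on every
Sobolev space $W^s$. Off the diagonal, its kernel is smooth and bounded by
$C\operatorname{dist}(x,x')^{-2n}$.
\end{theorem}

\section{Pseudoconvexity of the complement and a primitive of the curvature}

Let $L\subset X$ be a compact $C^\infty$ Levi flat hypersurface. The normal
bundle of the Levi foliation is $\mathcal N=T^{1,0}X|_L/T^{1,0}L$; it is
holomorphic along the leaves. If a metric on $\mathcal N$ is written locally as
$|V|=e^{-w}|\sigma(V)|$, where $\sigma$ is a leafwise holomorphic frame of
$\mathcal N^*$, then its curvature along the leaves is $2i\ddb w$.

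The signs of the local defining functions of $L$, together with the function
$1$ on $X\setminus L$, determine an unramified double covering of $X$, on which
these functions can be patched. All our hypotheses lift to a connected component
of this covering. So we assume from now on that $L$ has a global defining
function: $\rho\in C^\infty(X,\mathbb R)$, $L=\{\rho=0\}$ and $d\rho\neq0$ on
$L$. We write $O(\rho^m)$ for the product of $\rho^m$ and a \emph{smooth} form.
Note that a $(0,q)$-form $\beta$ restricts to zero on the leaves if and only if
$\db\rho\wedge\beta=0$ at the points of $L$.

\begin{lemma}\label{formal}
Let $\alpha$ be a smooth $(0,q)$-form on an open subset of $X$, such that
$\db\alpha$ restricts to zero on the leaves. For every $m$ there exists, on the
same open set, a $(0,q)$-form $\alpha_m=\alpha+O(\rho)$ with
$\db\alpha_m=O(\rho^m)$.
\end{lemma}

\begin{proof}
Suppose that $\db\alpha_m=\rho^m\beta$, with $\beta$ smooth and
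$\db\rho\wedge\beta=0$ on $L$. This holds for $\alpha_0=\alpha$. Contracting with
a $(0,1)$ vector field $Z$ such that $Z\rho=1$ on $L$, we get
$\beta=\db\rho\wedge\gamma+O(\rho)$ with $\gamma$ smooth. Then
$\alpha_{m+1}=\alpha_m-\rho^{m+1}\gamma/(m+1)$ satisfies
$\db\alpha_{m+1}=\rho^{m+1}\beta'$ with $\beta'$ smooth. Applying $\db$ and
dividing by $\rho^m$ gives $(m+1)\db\rho\wedge\beta'+\rho\,\db\beta'=0$. Hence
$\db\rho\wedge\beta'=0$ on $L$, and the induction continues.
\end{proof}

\begin{proposition}\label{convex}
Suppose that $\mathcal N$ has a $C^2$ Hermitian metric with leafwise positive
curvature. Then there exist a defining function $\rho$, an integer
$k\geqslant 2n$, an open neighborhood $U$ of $L$ and a smooth $(0,1)$-form $a$
on $X$ such that:
\begin{enumerate}
\item[(a)] $-|\rho|^{2/k}$ is plurisubharmonic on $X\setminus L$ and strictly
plurisubharmonic on $U\setminus L$;
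\item[(b)] $a$ is supported in $U$, $\db a=O(\rho^k)$, and
$\partial a(V,\overline V)>0$ for every nonzero $V\in T^{1,0}L$.
\end{enumerate}
\end{proposition}

\begin{proof}
The given metric is $e^g|\partial\rho(V)|$ for some $g\in C^2(L)$. Positivity of
the curvature is an open condition in the $C^2$ topology, so we may suppose that
$g$ is the restriction of a smooth function on $X$. Replacing $\rho$ by
$e^g\rho$, we may suppose that the metric is $|\partial\rho(V)|$.

Step 1. Local potentials. Near $p\in L$, let $t$ be a smooth real function which
is constant on the local leaves and has $d(t|_L)\neq0$. Lemma \ref{formal} gives
$\zeta=t+O(\rho)$ with $\db\zeta=O(\rho^3)$. Put $y=\IM\zeta$. On $L$ we have
$y=0$, and $dy\ne0$ because $d\zeta$ is complex linear and nonzero there. So,
after changing the sign of $\zeta$ if necessary, there is a smooth real function
$w$ near $p$ with
\begin{equation}\label{local}
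y=e^w\rho,\qquad \ddb y=O(\rho^2).
\end{equation}
Thus on $L$ the form $\partial y=e^w\partial\rho$ is a leafwise holomorphic frame
of $\mathcal N^*$, and the metric is $e^{-w}|\partial y(V)|$. By hypothesis,
$\Lev w$ is positive definite on $T^{1,0}L$. If $w'$ is another such function,
then $e^{w'-w}$ is real and leafwise holomorphic, so $w'-w$ is locally constant
on the leaves.

Step 2. Proof of (a). Let $0<\eta\leqslant1/4$ and
$\psi=-\log|\rho|=w-\log|y|$. By \eqref{local}, near $p$ and off $L$ we have
\begin{align*}
\frac{\Lev(-|\rho|^\eta)(V)}{\eta|\rho|^{\eta}}
&=\Lev\psi(V)-\eta|\partial\psi(V)|^2\\
&\geqslant \Lev w(V)+\frac{|\partial y(V)|^2}{2y^2}-C(\eta+|y|)|V|^2,
\end{align*}
with $C$ independent of $\eta$. At $p$, the form $\Lev w$ is positive definite on
$\ker\partial y$. Hence there are $M,c>0$ such that
$\Lev w(V)+M|\partial y(V)|^2\geqslant c|V|^2$ near $p$. So $-|\rho|^\eta$ is
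strictly plurisubharmonic off $L$ in a fixed neighborhood of $p$, for all small
$\eta$. By compactness there are an integer $k\geqslant2n$ and $\delta>0$ such
that $-|\rho|^{2/k}$ is strictly plurisubharmonic where
$0<|\rho|^{2/k}<3\delta$. Set $U=\{|\rho|^{2/k}<\delta\}$. Take a smooth concave
nondecreasing function $\kappa$ with $\kappa(s)=s$ for $s\leqslant\delta$ and
$\kappa$ constant for $s\geqslant2\delta$. Replacing $\rho$ by
$\operatorname{sign}(\rho)\,\kappa(|\rho|^{2/k})^{k/2}$ changes nothing on $U$
and gives (a).

Step 3. Proof of (b). Cover $L$ by finitely many open sets $W_j\subset U$
carrying functions $w_j$ as in Step 1. Choose $\chi_j\in C_c^\infty(W_j)$ with
$\sum\chi_j=1$ near $L$, and put $\alpha=\sum\chi_j\db w_j$. By Step 1, the forms
$\alpha$ and $\db w_j$ have the same restriction to the leaves in $W_j$. So
$\db\alpha$ restricts to $0$ and $\partial\alpha$ restricts to $\ddb w_j$. Let $a$
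be the form $\alpha_k$ of Lemma \ref{formal}, multiplied by a cutoff function
supported in $U$ and equal to $1$ near $L$. Since $a$ and $\alpha$ have the same
restriction to the leaves, (b) holds.
\end{proof}

\section{Weighted approximation for the $\db$-equation}

We fix $\rho$, $k$ and $U$ as in Proposition \ref{convex}, and set
\[
\|f\|_k^2=\int_{X\setminus L}|f|^2\rho^{-2k}\,dV_\omega .
\]
Let $\mathcal D$ be the space of smooth $(0,1)$-forms with compact support in
$X\setminus L$. The assumption $n\geqslant3$ is needed for the following
proposition.

\begin{proposition}\label{approx}
Let $n\geqslant3$ and let $f$ be a smooth $\db$-closed $(0,2)$-form on $X$,
supported in $U$, with $\|f\|_k<\infty$. Then
$\inf_{b\in\mathcal D}\|f-\db b\|_k=0$.
\end{proposition}

\begin{proof}
On $X\setminus L$ put $r=|\rho|^{2/k}$ and $\varphi=-k^2\log r$, so that
$e^\varphi=\rho^{-2k}$. In the Hilbert space of $(0,2)$-forms with norm
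$\|\cdot\|_k$, let $F$ be the orthogonal projection of $f$ onto
$(\db\mathcal D)^\perp$. The infimum equals $\|F\|_k$, and
$\|F\|_k^2=\langle f,F\rangle_k$. As $f$ is supported in $U$, it suffices to prove
that $F=0$ on $U\setminus L$.

Step 1. A differential inequality. Since $f-F$ is a limit of $\db$-exact forms
and $F\perp\db\mathcal D$, we have $\db F=0$ and $\db^*(e^\varphi F)=0$ on
$X\setminus L$ in the sense of distributions. This system is elliptic, so $F$ is
smooth on $X\setminus L$. By \eqref{HR}, the orthogonality also reads
\[
\int e^\varphi F\wedge\partial\overline b\wedge\omega^{n-2}=0,
\qquad b\in\mathcal D .
\]
Hence $\partial(e^\varphi F)\wedge\omega^{n-2}=0$, that is, the $(1,2)$-form
\[
B=e^{-\varphi}\partial(e^\varphi F)=\partial F+\partial\varphi\wedge F
\]
is primitive. From $\db F=0$ we get
\[
\partial(e^\varphi F\wedge\overline F)=B\wedge e^\varphi\overline F,\qquad
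\db B=-\ddb\varphi\wedge F,\qquad
\db(e^\varphi\overline F)=e^\varphi\overline B .
\]
Therefore $S=e^\varphi F\wedge\overline F\wedge\omega^{n-3}$ satisfies
\begin{equation}\label{bochner}
i\ddb S=i\ddb\varphi\wedge S+e^\varphi\,iB\wedge\overline B\wedge\omega^{n-3}
\geqslant i\ddb\varphi\wedge S,
\end{equation}
where the inequality comes from \eqref{HR}. Applied to the $(0,3)$-forms
$\overline\xi\wedge F$, relation \eqref{HR} also gives
$i\xi\wedge\overline\xi\wedge S\geqslant0$ for every $(1,0)$-form $\xi$. So $S$ is
a positive $(n-1,n-1)$-form. It has finite mass, since
$\omega\wedge S=(n-2)!\,e^\varphi|F|^2dV_\omega$.

Step 2. Integration. Consider the semipositive forms
\[
\theta=-k^2r^{k-1}\,i\ddb r,\qquad
\tau=k^2r^{k-2}\,i\partial r\wedge\db r=4i\,\partial\rho\wedge\db\rho .
\]
By Proposition \ref{convex}\,(a), $\theta$ is positive definite on
$U\setminus L$, while $\tau$ is bounded on $X$. Moreover
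$r^k\,i\ddb\varphi=\theta+\tau$.

For $\varepsilon>0$ the function $\chi_\varepsilon=\max(r-\varepsilon,0)^k$ is of
class $C^2$ and has compact support in $X\setminus L$. Since
$i\ddb r\leqslant0$, we have $i\ddb\chi_\varepsilon\leqslant\tau$. So
\eqref{bochner} and Stokes' formula give
\[
\int\chi_\varepsilon\,i\ddb\varphi\wedge S
\leqslant\int\chi_\varepsilon\,i\ddb S
=\int i\ddb\chi_\varepsilon\wedge S
\leqslant\int\tau\wedge S<\infty .
\]
As $\varepsilon$ decreases to $0$, the left side tends to
$\int(\theta+\tau)\wedge S$ by monotone convergence. Hence
$\int\theta\wedge S\leqslant0$. Thus $\omega\wedge S=0$ on $U\setminus L$, which
means that $F=0$ there.
\end{proof}

\section{Nonexistence of Levi flat hypersurfaces with positive normal bundle}

If $A$ is a $\db$-closed $(0,1)$-form on $X$, then $\partial A$ is
$\ddb$-exact. We need an approximate version of this fact at the points of $L$.

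\begin{proposition}\label{green}
There exists $C_0>0$ with the following property. For every smooth $(0,1)$-form
$A$ on $X$ with $\db A=O(\rho^k)$ there is $u\in C^\infty(X,\mathbb C)$ such that
\[
|\partial A(V,\overline V)-\Lev u(V)|\leqslant C_0\,\|\db A\|_k\,|V|^2,
\qquad V\in T^{1,0}X|_L .
\]
\end{proposition}

\begin{proof}
Put $u=\db^*GA$ and $f=\db A$. By Theorem \ref{classical}\,(i) we have
$\partial A-\ddb u=Pf$, where $P=\partial\,\db^*G$ is a pseudodifferential
operator of order $0$.

Let $\lambda:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$
outside $[-2,2]$, and put $f_\varepsilon=\lambda(\rho/\varepsilon)f$. A point
$x\in L$ lies outside the support of $f_\varepsilon$, and
$|\rho(x')|\leqslant C\operatorname{dist}(x,x')$ for all $x'\in X$. Since
$k\geqslant2n$, Theorem \ref{classical}\,(ii) and the Cauchy--Schwarz inequality
give
\[
|Pf_\varepsilon(x)|\leqslant C\int_{X\setminus L}|\rho|^{-2n}|f|\,dV_\omega
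\leqslant C\|f\|_k ,
\]
with constants independent of $x$, $\varepsilon$ and $f$. Finally,
$f=O(\rho^k)$ implies that $f_\varepsilon\to f$ in $C^{k-1}(X)$ as
$\varepsilon\to0$, hence in $W^{n+1}(X)$. As $P$ is bounded on $W^{n+1}$, which
embeds in $C^0$, we have $Pf_\varepsilon(x)\to Pf(x)$.
\end{proof}

\begin{theorem}[Biard--Iordan]\label{main}
If $L$ is a compact $C^\infty$ Levi flat hypersurface in a compact connected
K\"ahler manifold $X$ of dimension $n\geqslant3$, then no $C^2$ Hermitian metric
on the normal bundle of its Levi foliation has positive curvature along the
leaves.
\end{theorem}

\begin{proof}
Assume that there is such a metric, and take $\rho$, $k$, $U$ and $a$ from
Proposition \ref{convex}. By compactness there is $c>0$ with
$\partial a(V,\overline V)\geqslant c|V|^2$ on $T^{1,0}L$. Proposition
\ref{approx}, applied to $f=\db a$, gives $b\in\mathcal D$ such that $A=a-b$
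satisfies $C_0\|\db A\|_k\leqslant c/2$. Since $A=a$ near $L$, Proposition
\ref{green} applies to $A$ and yields $u\in C^\infty(X,\mathbb C)$ with
\[
\Lev(\RE u)(V)=\RE\Lev u(V)\geqslant\frac c2\,|V|^2,\qquad V\in T^{1,0}L .
\]
So $\RE u$ is strictly plurisubharmonic on every leaf. This is impossible on the
leaf through a point where $\RE u|_L$ is largest.
\end{proof}

\begin{remark}
Some global hypothesis on $X$ is necessary. Let $K$ be a totally real number
field of degree $n\geqslant2$, with embeddings $\sigma_1,\dots,\sigma_n$, and let
$\mathbb H$ be the upper half-plane. Let $\Gamma$ be the group of automorphisms
$(z_j)\mapsto(\sigma_j(e)z_j+\sigma_j(m))$ of $\mathbb H^{n-1}\times\mathbb C$,
where $e$ is a totally positive unit and $m$ an integer of $K$. By Dirichlet's
theorem the units translate $(\log\IM z_j)_{j<n}$ by a lattice of
$\mathbb R^{n-1}$, and the integers translate $\RE z$ by a lattice of
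$\mathbb R^n$. So $\Gamma$ acts freely and properly, and the invariant function
$\rho=\prod_{j=1}^n\IM z_j$ defines a compact Levi flat hypersurface in the
quotient. Here \eqref{local} holds with $y=\IM z_n$ and
$w=-\sum_{j<n}\log\IM z_j$, so the normal bundle is leafwise positive. These
quotients are made of two Hilbert modular cusps; for $n=2$ one recovers the known
example in hyperbolic Inoue surfaces \cite[Example 14]{AB}. For $n\geqslant3$
they appear to be incompatible with the statement of \cite[Theorem 1.1]{Br19},
which allows an arbitrary ambient complex manifold. The proof above uses neither
that statement nor this remark.
\end{remark}

\end{document}
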